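# A short self-contained proof that one-player games with imperfect recall are ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimbert, Paul and Srivathsan showed that it is ∃ℝ-complete to decide whether a one-player game with imperfect recall has value ≥ 0, and likewise value > 0. Their proof uses two reductions and imports two quantitative theorems of real algebraic geometry. We give one reduction that handles both thresholds and imports neither theorem. Beyond arithmetic, it uses only compactness, the vanishing of the gradient at a minimum, and one determinant.

## 1. Introduction

A *game* is a finite tree with rational payoffs at the leaves. Each internal node belongs to a player or to Chance, which moves with given rational probabilities. A player's nodes are partitioned into *information sets*, and the nodes of one set offer the same actions. No recall assumption is made, so a play may visit an information set several times.

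A *behavioural strategy* assigns a distribution over actions to each information set, sampled afresh at each visit. In a one-player game, $\mathrm{Max}_{\rm beh}$ is the maximum expected payoff over such strategies.

The class ∃ℝ consists of the problems reducible in polynomial time to the truth of sentences $\exists x\,\Phi(x)$ over the reals, with $\Phi$ quantifier-free. The classes ∀ℝ and ∃∀ℝ are defined similarly.

**Main Theorem** ([1, Theorem 3]). *For one-player games with imperfect recall, deciding $\mathrm{Max}_{\rm beh}\ge0$ is ∃ℝ-complete, and so is deciding $\mathrm{Max}_{\rm beh}>0$.*

### Previous proofs

It is easy to turn a polynomial on $[0,1]^n$ into a game. The difficulty is to pass from an equation over $\mathbb R^n$ to an inequality, possibly strict, over the closed cube. The proof in [1] imports two results for this.

* **The ball theorem.** A solvable system has a solution of at most doubly exponential size (Grigor'ev–Vorobjov [2], Basu–Roy [3]). It enters through Schaefer [4, Lemma 3.9].
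* **A separation bound.** Disjoint compact semialgebraic sets are at least an inverse doubly exponential distance apart (Schaefer–Štefankovič [5, Corollary 3.8]). This rests on the Jeronimo–Perrucci bound for the minimum of a positive polynomial [6].

A second reduction then passes from "≥" to ">". As printed in the arXiv version of [1], that step needs repair. It adds a reward $y_0$ to a penalty $-(y_0-y_1^2)^2-\cdots$, intending the optimum to be a tiny number $\delta$. But raising $y_0$ by $1/2$ gains $1/2$ and costs only $1/4$.

The strict case also follows from a theorem of Ouaknine and Worrell: nonnegativity of a quartic on $[0,1]^n$ is ∀ℝ-hard [7, Theorem 5.1]. Their proof likewise imports bounds on the size of definable real numbers.

More recently, Miltzow's 2026 introduction [8] gives an elementary reduction to the *open* cube and quotes the ball theorem. Meiburg [9, §2.2] gives a short proof of a separation bound for coercive quartics, after invoking the ball theorem to obtain coercivity. See also the closely related [10].

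### What is new

The contribution is a simpler proof, complete in Sections 2–4 and starting from the definition of ∃ℝ.

1. **One inequality replaces both imported theorems.** Lemma 2 holds for every nonnegative integer quartic. The two bounds we need follow from it in a few lines each.
2. **One reduction replaces two.** We write down a single quartic, (2) below, whose maximum on the cube is positive for true sentences and negative for false ones. Hardness therefore holds even under the promise $\mathrm{Max}_{\rm beh}\ne0$, and with at most four decisions on each play.

The idea of perturbing by a sum of powers and reading critical values as eigenvalues is known. It is used in [6] and, with sixth powers, in [9]. Our use of it needs no quotient algebra, Gröbner basis or decomposition of varieties. Lemma 1 and repeated squaring are standard, and the encoding of a polynomial as a game is that of [1]. All of these steps are proved here.

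Section 5, which is not needed for the Main Theorem, derives the two-player theorems of [1].

## 2. The standard normal form

**Lemma 1.** *From a sentence $\exists x\,\Phi(x)$ one can compute in polynomial time a polynomial $f\in\mathbb Z[x_1,\dots,x_n]$ of degree at most 4, with $n\ge1$ and $f\ge0$ on $\mathbb R^n$, that has a real zero exactly when the sentence is true.*

*Proof.* Push negations to the atoms and use trichotomy, so that $\Phi$ is built by $\wedge$ and $\vee$ from atoms $p=0$ and $p>0$. Turn it into an arithmetic circuit as follows:

* $p=0$ becomes $p$;
* $p>0$ becomes $pw^2-1$, with $w$ a fresh variable;
* $\wedge$ and $\vee$ become $A^2+B^2$ and $AB$, where $A,B$ are the circuits of the two arguments.

By induction, a subformula holds exactly when its circuit vanishes for some values of its fresh variables. The circuit has linear size.

Give each gate a variable and a defining equation of degree at most 2, such as $g-ab=0$. Add the equation saying that the output is 0. Let $f$ be the sum of the squares of the left-hand sides. ∎

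## 3. One inequality

Write $\|p\|$ for the sum of the absolute values of the coefficients of a polynomial $p$. This norm is subadditive and submultiplicative. We use Cauchy's root bound in the following form.

> $(*)$ If the leading coefficient of $p\in\mathbb R[z]$ has absolute value at least 1, then $|p(z)|\ge1$ for all $z\ge\|p\|$.

This is clear for constants. In degree $d\ge1$ it follows from $|p(z)|\ge z^{d-1}\bigl(z-(\|p\|-1)\bigr)$.

Fix $f$ as in Lemma 1. For $t\ge0$ put
$$F(t,x)=\sum_{i=1}^n x_i^6+6t\,f(x),\qquad m(t)=\min_{x\in\mathbb R^n}F(t,x).$$
The minimum exists because $F\ge\sum_i x_i^6$. Set
$$L=\|F\|=n+6\|f\|,\qquad N=5^n,\qquad H=(1+L^{2n+2})^N .$$

**Lemma 2.** *If $m(t)\ge H$, then $t<m(t)^{N+1}$.*

*Proof.* At a minimizer of $F(t,\cdot)$ the gradient vanishes, so
$$x_i^5=-t\,\partial_i f(x)\qquad(1\le i\le n).\tag{1}$$
We use (1) as a rewriting rule in $\mathbb Z[t,x]$. Call a monomial *reduced* if no $x_i^5$ divides it. There are $N$ reduced monomials $x^\alpha$ in the variables $x$.

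For each of them, start from $x^\alpha F$, which has norm $L$ and $x$-degree at most $4n+6$. In one *round*, apply (1) once to every monomial that is not reduced, making any choices arbitrarily.

Since $\|\partial_if\|\le4\|f\|\le L$, a round multiplies the norm by at most $L$. Since $\deg\partial_i f\le3$, it lowers the largest $x$-degree of a non-reduced monomial by at least 2. After $2n+1$ rounds no such monomial remains, and $x^\alpha F$ has become
$$\sum_{x^\beta\text{ reduced}}M_{\alpha\beta}(t)\,x^\beta,\qquad M_{\alpha\beta}\in\mathbb Z[t],\qquad \sum_\beta\|M_{\alpha\beta}\|\le L^{2n+2}.$$

Let $P(t,z)=\det(zI-M(t))\in\mathbb Z[t,z]$, which is monic of degree $N$ in $z$. By the Leibniz formula, the norm of a determinant is at most the product, over its rows, of the sum of the norms in the row. Hence $\|P\|\le H$.

If $\xi$ minimizes $F(t,\cdot)$, rewriting preserves values at $(t,\xi)$. Thus
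$$m(t)\,\xi^\alpha=\sum_\beta M_{\alpha\beta}(t)\,\xi^\beta\qquad\text{for every reduced }x^\alpha .$$
The vector $(\xi^\beta)_\beta$ is nonzero, since it has the entry $\xi^0=1$. So $m(t)$ is an eigenvalue of $M(t)$, and $P(t,m(t))=0$.

Now suppose $z=m(t)\ge H$, and apply $(*)$ twice. Let $a$ be the leading coefficient of $P$ as a polynomial in its first variable. Then $a$ is a nonzero integer polynomial of norm at most $H$, so $|a(z)|\ge1$. Therefore $(*)$ also applies to $P(\cdot,z)$, whose norm is at most $Hz^N\le z^{N+1}$. Since $t$ is a root of $P(\cdot,z)$, we get $t<z^{N+1}$. ∎

**Lemma 3.**

*(a) If $f$ has a real zero, it has one in $[-H,H]^n$.*

*(b) If $f$ has no real zero and $B\ge H$, then $f>B^{-7(N+1)}$ on $[-B,B]^n$.*

*Proof.* (a) Evaluating $F$ at a zero of $f$ shows that $m$ is bounded. Lemma 2 then forces $m(t)<H$ for all large $t$. For such $t$, a minimizer lies in $[-H,H]^n$ and has $f<H/(6t)$. So the minimum of $f$ on this compact cube is 0.

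(b) Let
$$t=\max_{x\in\mathbb R^n}\frac{B^7-\sum_i x_i^6}{6f(x)} .$$
The quotient is continuous, positive at 0, and negative outside a compact set. So the maximum exists and is positive. By this choice, $F(t,x)\ge B^7$ for all $x$, with equality somewhere. Thus $m(t)=B^7\ge H$, and Lemma 2 gives $t<B^{7(N+1)}$.

Since $f\neq0$, we have $B\ge H\ge L\ge n+6$. On $[-B,B]^n$, therefore, $6tf(x)\ge B^7-nB^6\ge6$, and so $f(x)\ge1/t>B^{-7(N+1)}$. ∎

## 4. One reduction

Let $\ell$ be the bit length of $L$, and put $k=4n+\ell$ and $K=2^k$. Then $k$ is polynomial in the size of $f$. Since $K\ge2\ell\cdot16^n$ and $\log_2H\le2\ell(n+1)5^n$, we have
$$2^K\ge H\qquad\text{and}\qquad 2K\ge 7(N+1)+4 .$$

Let $h(w,s)=s^4f(w/s)$. This is an integer polynomial of degree at most 4. It is nonnegative everywhere, including at $s=0$ by continuity.

For $u\in[0,1]^n$ and $y\in[0,1]^{2k}$, with the constant $y_0=\tfrac12$ and $\mathbf 1=(1,\dots,1)$, define
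$$G(u,y)=y_{2k}^2-\sum_{i=1}^{2k}\bigl(2y_i-y_{i-1}^2\bigr)^2-h(2u-\mathbf 1,\;y_k).\tag{2}$$
As $G$ has degree at most 4, it can be expanded into monomials in polynomial time.

**Lemma 4.** *If $f$ has a real zero, then $\max G>0$. Otherwise $\max G<0$.*

*Proof.* Suppose $f$ has a zero. By Lemma 3(a) it has a zero $\xi\in[-H,H]^n$. Put $y_i=y_{i-1}^2/2$ for all $i\ge1$. Then every $y_i$ is positive, and $y_k\le2^{-K}\le1/H$. So we can choose $u\in[0,1]^n$ with $2u-\mathbf 1=y_k\xi$. This gives $G=y_{2k}^2>0$.

For the second claim, suppose that $G(u,y)\ge0$ at some point of the cube. We show that $f$ has a zero. Write $w=2u-\mathbf 1$, $s=y_k$ and $\varepsilon=y_{2k}$. Every subtracted term in (2) is nonnegative, so
$$h(w,s)\le\varepsilon^2\qquad\text{and}\qquad|2y_i-y_{i-1}^2|\le\varepsilon\quad(1\le i\le2k).$$
If $\varepsilon$ were 0, then $y_i=y_{i-1}^2/2$ for all $i$, which gives $y_{2k}>0$, a contradiction. So $\varepsilon>0$.

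Whenever $\varepsilon\le y_i$ with $i\ge1$, we have
$$\varepsilon\le y_i\le 2y_i-\varepsilon\le y_{i-1}^2\le y_{i-1}.$$
Downward induction from $i=2k$ therefore gives $\varepsilon\le y_i\le y_{i-1}^2$ for all $i\ge1$. Hence $0<s\le2^{-K}$ and $\varepsilon\le s^K$.

Put $B=1/s\ge H$. Then $w/s\in[-B,B]^n$, and
$$f(w/s)=s^{-4}h(w,s)\le s^{2K-4}\le B^{-7(N+1)} .$$
By Lemma 3(b), $f$ has a real zero. ∎

**Proof of the Main Theorem.**

*Membership.* Use one variable for the probability of each action at each information set. Being a strategy is a system of linear constraints. The expected payoff is a polynomial with one term per leaf. After clearing denominators, both questions are existential sentences of polynomial size.

*Hardness.* Given a sentence, compute $f$ and then $G=\sum_{j=1}^r c_j\mu_j$, where the $\mu_j$ are monomials. Build a game with one information set for each variable, offering the actions *continue* and *stop*.

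Chance picks $j\in\{1,\dots,r\}$ uniformly. The player then *runs through* $\mu_j$: she visits one node for each factor of $\mu_j$, counted with multiplicity, and that node lies in the factor's information set. She receives 0 if she ever stops, and $rc_j$ otherwise.

Identify each variable with the probability of *continue* at its information set. Strategies are then the points of the cube, and the expected payoff is exactly $G$. By Lemmas 1 and 4, $\mathrm{Max}_{\rm beh}>0$ if the sentence is true, and $\mathrm{Max}_{\rm beh}<0$ if it is false. This proves hardness for both thresholds. ∎

## 5. The two-player theorems

In a zero-sum game between Max and Min, let $\mathrm{MaxMin}_{\rm beh}$ be the max-min of the expected payoff over behavioural strategies.

**Corollary 5** ([1, Theorem 4]). *Deciding $\mathrm{MaxMin}_{\rm beh}\ge0$ is in ∃∀ℝ, and is both ∃ℝ-hard and ∀ℝ-hard.*

*Proof.* For membership, quantify Max's probabilities existentially and Min's universally. The game of Section 4, played by Max alone, gives ∃ℝ-hardness. Played by Min alone with negated payoffs, it has value $-\max G$. This is nonnegative exactly when the existential sentence is false, which gives ∀ℝ-hardness. ∎

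A player is *absent-minded* if some play visits one of her information sets twice. Her *history* at a node is the sequence of her information sets and actions on the path to it. She has *A-loss recall* if she is not absent-minded and any two of her histories at one information set are equal or first differ at one of her actions.

**Proposition 6** (containing [1, Theorem 6]). *Deciding $\mathrm{MaxMin}_{\rm beh}\ge0$ is Square-Root-Sum-hard, and indeed ∃ℝ-hard, even when Max has A-loss recall and Min has a single node, hence perfect recall.*

The ∃ℝ-hardness can also be deduced from Hansen's theorem on three-player minmax values [11], and we do not claim it as new.

*Proof.* Consider a system of inequalities $g_i=\sum_{j=1}^r c_{ij}\mu_j\ge0$ over the unit cube, where the $\mu_j$ are multilinear monomials. We encode its solvability as a game.

At the root, Min picks a test. Without seeing it, Max picks $j\in\{1,\dots,r\}$, say with probability $p_j$. There are two kinds of test.

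* For each index $q$, one test ends the game with payoff $r-1$ if $j=q$, and $-1$ otherwise. Its expected payoff is $rp_q-1$.
* For each $i$, one test has Max run through $\mu_j$ in a fixed order, with final payoff $c_{ij}$. As before, there is one information set per variable. The expected payoff is $\sum_jp_jc_{ij}\mu_j$.

The tests of the first kind all have nonnegative expectation exactly when $p$ is uniform. In that case test $i$ has expectation $g_i/r$. So $\mathrm{MaxMin}_{\rm beh}\ge0$ exactly when the system is solvable.

By multilinearity, Max is not absent-minded. Her history at a variable's information set is determined by her first action $j$, so she has A-loss recall.

Square-Root-Sum asks whether $\sum_i\sqrt{a_i}\le b$ for positive integers $a_i,b$. This holds exactly when the multilinear system
$$a_ix_ix_i'\ge1\ \text{ for all }i,\qquad \sum_ia_i(x_i+x_i')\le2b$$
is solvable in the unit cube. One direction is the AM–GM inequality. For the other, take $x_i=x_i'=1/\sqrt{a_i}$.

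For ∃ℝ-hardness, make four copies of each variable of $G$ and force them to be equal by linear inequalities. Use the $d$-th copy for the $d$-th factor of each monomial. Then $G\ge0$ becomes a multilinear system, and Lemma 4 applies. ∎
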